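\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\newcommand{\GGG}{\mathcal{G}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\cwd}{\operatorname{cwd}}

\title{A short proof that there are uncountably many minimal hereditary classes of unbounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall and Cocks associated a hereditary graph class $\GGG^\alpha$ with each infinite word $\alpha$ over $\{0,1,2,3\}$. They proved that $\GGG^\alpha$ has unbounded clique-width when $\alpha$ has infinitely many non-zero letters, that it is minimal with this property when $\alpha$ lies in a certain set $\Gamma$ of recurrent words, and that uncountably many minimal classes arise. We give short proofs of these results from the definition of clique-width.

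Their main theorem also asserts that minimality forces $\alpha\in\Gamma$. This fails for the word $3202020\cdots$. We prove the assertion for all words that do not begin with $0^a\,23\,0^{a+1}$ or $0^a\,32\,0^{a+1}$ for any $a\ge0$, and we determine exactly which of the remaining words give minimal classes.
\end{abstract}

\section{Introduction}

Many hard algorithmic problems become tractable on graphs of bounded clique-width~\cite{cmr}, so one would like to know the obstructions to such a bound. A hereditary class is \emph{minimal of unbounded clique-width}, or just \emph{minimal}, if its clique-width is unbounded while that of each proper hereditary subclass is bounded.

Lozin~\cite{lozin} found the first two minimal classes, the bipartite permutation graphs and the unit interval graphs. Collins, Foniok, Korpelainen, Lozin and Zamaraev~\cite{cfklz} obtained infinitely many, by arranging vertices in columns and letting a periodic binary word prescribe the edges between successive columns. Brignall and Cocks~\cite{bc} obtained uncountably many from the following larger set of words. Let $\Gamma$ consist of the recurrent words over $\{0,1,2,3\}$, other than $000\cdots$, such that for each factor the number of non-zero letters between its consecutive occurrences is bounded.

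Our aim is a simple proof of their main theorem~\cite[Theorem 1.1]{bc}. One implication in that theorem has to be corrected, and this requires a definition. Call an infinite word $\alpha$ \emph{foldable} if
\[
\alpha=0^a\,xy\,0^{a+1}\gamma,\qquad\text{where } a\ge0 \text{ and } \{x,y\}=\{2,3\},
\]
and in that case put $\alpha^*=y\,0^{a+1}\gamma$. If $\alpha$ is not foldable, put $\alpha^*=\alpha$. Note that $\alpha^*$ is never foldable.

\begin{thm}\label{thm-main}
The classes $\GGG^\alpha$ of Section~\ref{prelim}, for infinite words $\alpha$ over $\{0,1,2,3\}$, have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The clique-width of $\GGG^\alpha$ is unbounded precisely when infinitely many letters of $\alpha$ are non-zero (Theorem~\ref{thm-unbounded}).
\item Every almost periodic word other than $000\cdots$ gives a minimal class (Theorem~\ref{thm-minimal}).
\item Uncountably many different minimal classes have the form $\GGG^\alpha$ (Theorem~\ref{thm-uncountable}).
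\item Every word in $\Gamma$ gives a minimal class (Theorem~\ref{thm-minimal}), and the converse holds for words that are not foldable. In general, $\GGG^\alpha$ is minimal if and only if $\alpha^*\in\Gamma$ (Theorem~\ref{thm-converse}).
\end{enumerate}
\end{thm}

In~\cite{bc} the converse in (d) is stated for all words, and in that form it is false. By Lemma~\ref{lem-fold}, the word $3202020\cdots$, which is not recurrent, defines the same class as the periodic word $202020\cdots$. The argument in~\cite[Section 5]{bc} tacitly assumes that the graph associated with a factor can be embedded only where that factor occurs.

The proof of (a) in~\cite{bc} combines a case analysis for words over $\{2,3\}$ with rank-width, a list of vertex-minor reductions, and the binary case from~\cite{cfklz}. Minimality is proved there with prime graphs, cluster graphs, Menger's Theorem and a separating curve in the plane. Brignall and Cocks later gave a second proof of unboundedness and minimality, in a more general setting~\cite{framework}. It uses Ramsey theory for the lower bound, and a decomposition into `veins', `slices' and `panels' for the upper bound.

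We need none of this machinery. Our lower bound is a single count that treats all four letters at once. It follows the plan that Lozin, Razgon and Zamaraev~\cite{lrz} used for a different class: a balanced partition either cuts many paths or has a long path on each side. For minimality we keep Lozin's strategy~\cite{lozin} of splitting a graph into narrow pieces along simple cuts, and we borrow from~\cite{cfklz} the idea of cutting each row at a missing vertex. That idea does not apply directly to the letters $2$ and $3$, which is why the earlier proofs work with regions bounded by paths or veins. The new step is Lemma~\ref{lem-cut}. One greedy scan divides the rows into a bounded number of horizontal bands, within each of which the cut can avoid these two letters.

Section~\ref{prelim} fixes notation, and Section~\ref{sec-unbounded} proves (a). Section~\ref{sec-minimal} proves (b), (c) and the first assertion of (d). The rest of (d) is in Section~\ref{sec-converse}.

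\section{Preliminaries}\label{prelim}

Graphs are simple, and graph classes are closed under isomorphism. A class is \emph{hereditary} if it contains the induced subgraphs of its members. An \emph{embedding} of $H$ in $G$ is an isomorphism from $H$ to an induced subgraph of $G$. If there is none, then $G$ is \emph{$H$-free}.

\subsection{Graph classes defined by words}

All words are over $\{0,1,2,3\}$. A \emph{factor} of a word is a finite string of consecutive letters in it, and the \emph{weight} of a word is its number of non-zero letters. An infinite word is \emph{recurrent} if every factor occurs infinitely often, and \emph{almost periodic} if every factor occurs in all sufficiently long factors. We use $\Gamma$ only through the following description.

\begin{obs}\label{obs-gamma}
A word $\alpha$ lies in $\Gamma$ if and only if it has infinite weight and each factor $\beta$ of $\alpha$ occurs in all factors of $\alpha$ of sufficiently large weight.
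\end{obs}

\begin{proof}
Let $\alpha\in\Gamma$. Its weight is infinite by recurrence. A factor avoiding $\beta$ lies either in the shortest prefix containing $\beta$ or in the stretch spanned by two consecutive occurrences of $\beta$, so its weight is bounded. Conversely, under the stated condition every infinite suffix of $\alpha$ contains $\beta$. The words between consecutive occurrences avoid $\beta$, so they have bounded weight.
\end{proof}

Let $\alpha$ be a finite or infinite word. The graph $\PPP^\alpha$ has a vertex $v_{i,j}$ in \emph{row} $i$ and \emph{column} $j$ for all $i,j\ge1$, subject to $j\le|\alpha|+1$ if $\alpha$ has finite length $|\alpha|$. Rows are numbered downwards and columns from left to right. Every edge joins consecutive columns, and $v_{i,j}$ is adjacent to $v_{i',j+1}$ exactly when
\[
i=i'\ \ (\alpha_j=0),\qquad i\ne i'\ \ (\alpha_j=1),\qquad
i\le i'\ \ (\alpha_j=2),\qquad i\ge i'\ \ (\alpha_j=3).
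\]
The class $\GGG^\alpha$ consists of the finite graphs that embed in $\PPP^\alpha$. Columns $j$ and $j+1$ form a \emph{link} with letter $\alpha_j$, and columns $p,\dots,q$ \emph{spell} the word $\alpha_p\cdots\alpha_{q-1}$. For a finite word $\beta$, let $H^\beta(m)$ be the subgraph of $\PPP^\beta$ induced by the first $m$ rows.

We often use the fact that the adjacency of two vertices depends only on their columns and on whether the first is above, level with, or below the second. In particular, any $m$ rows of $\PPP^\beta$ induce a copy of $H^\beta(m)$.

\subsection{Clique-width}

The \emph{clique-width} $\cwd(G)$ is the least number of labels with which $G$ can be built from single labelled vertices by taking disjoint unions, adding all edges between two different labels, and renaming one label as another. For $X\subseteq V(G)$, let $\mu_G(X)$, or simply $\mu(X)$, be the number of different sets $N(x)\setminus X$ with $x\in X$, where $N(x)$ is the neighbourhood of $x$. Both parts of the next lemma are well known; the first is in~\cite{lrz}, for example.

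\begin{lemma}\label{lem-cwd}
Let $G$ be a graph with $N\ge2$ vertices.
\begin{enumerate}[label=(\roman*)]
\item Some $X\subseteq V(G)$ satisfies $N/3\le|X|\le2N/3$ and $\mu(X)\le\cwd(G)$.
\item If $V(G)$ can be ordered so that $\mu(X)\le k$ for every initial segment $X$, then $\cwd(G)\le k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Trace an optimal construction backwards, passing to a largest part at each disjoint union, until the current vertex set $X$ first has size at most $2N/3$. Then $|X|\ge N/3$. All edges leaving $X$ are added later in the construction, so vertices that share a label at this stage have the same neighbours outside $X$.

(ii) Add the vertices in order, keeping one label for each set $N(x)\setminus X$, where $X$ is the segment built so far. Give the next vertex a spare label. Its neighbours in $X$ form a union of label classes, so we can add its edges. Merging labels then restores the invariant.
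\end{proof}

\section{Classes of unbounded clique-width}\label{sec-unbounded}

We show that the largest clique-width in $\GGG^\beta$ is within a constant factor of the weight of $\beta$, provided that this weight is positive.

\begin{lemma}\label{lem-lower}
Let $k$ be a positive integer and $\beta$ a finite word of weight $w>4k$. If $m>6k|\beta|$, then $\cwd(H^\beta(m))>k$.
\end{lemma}

\begin{proof}
Suppose not, and take $X$ from Lemma~\ref{lem-cwd}(i), so that $\mu(X)\le k$. Fix a link, and consider the rows whose left vertex in this link is in $X$ and whose right vertex is not. Whatever the letter, these left vertices have pairwise different neighbourhoods among these right vertices. So there are at most $k$ such rows, and the same holds with left and right exchanged. Hence at most $2k|\beta|<m/3$ rows meet both $X$ and its complement. Each of these two sets has at least a third of the vertices, so some row $R$ lies inside $X$ and some row $R'$ lies outside $X$.

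Every non-zero letter gives an edge between $R$ and $R'$, and a vertex has at most two neighbours in any row. Thus at least $w/2$ vertices of $R$ have a non-empty neighbourhood in $R'$, and no three of these neighbourhoods are equal. It follows that $\mu(X)\ge w/4>k$, a contradiction.
\end{proof}

For the upper bound we build graphs row by row, as in~\cite{cfklz,bc}. The \emph{reading order} lists the rows from top to bottom, and each row from left to right.

\begin{lemma}\label{lem-upper}
Let $\beta$ be a word of finite weight $w$, and $G$ a finite induced subgraph of $\PPP^\beta$. Then $\mu_G(A)\le4w+2$ for every initial segment $A$ of $V(G)$ in reading order.
\end{lemma}

\begin{proof}
Let $z$ be the last vertex of $A$. In any one column, the vertices that lie above the row of $z$ have the same neighbours outside $A$. So each column contributes at most two sets $N(x)\setminus A$, and the columns belonging to links with non-zero letters contribute at most $4w$ in all. A vertex of $A$ in any other column can be adjacent only to its predecessor and successor in the order. It therefore has no neighbour outside $A$, unless it is $z$.
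\end{proof}

\begin{thm}\label{thm-unbounded}
The class $\GGG^\alpha$ has unbounded clique-width if and only if $\alpha$ has infinite weight.
\end{thm}

\begin{proof}
If the weight is infinite, apply Lemma~\ref{lem-lower} to the prefixes of $\alpha$. Otherwise apply Lemmas~\ref{lem-upper} and~\ref{lem-cwd}(ii).
\end{proof}

\section{Minimality of the classes defined by \texorpdfstring{$\Gamma$}{Gamma}}\label{sec-minimal}

\subsection{Cutting through horizontal bands}

If a graph omits $H^\beta(k)$, then it has a simple cut at each occurrence of $\beta$.

\begin{lemma}\label{lem-cut}
Let $G$ be a finite $H^\beta(k)$-free induced subgraph of $\PPP^\alpha$, and let $Q$ be a set of $n$ consecutive columns that spell $\beta$. Then some $L\subseteq V(G)$ with $\mu_G(L)\le2kn^2$ contains every vertex of $G$ to the left of $Q$ and none to the right of $Q$.
\end{lemma}

\begin{proof}
Split $Q$ at every letter $2$ or $3$. This gives $b\le n$ \emph{blocks} of consecutive columns, each spelling a possibly empty word over $\{0,1\}$. A block is \emph{full} in a row if $G$ contains all the vertices of the block in that row.

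List the blocks so that the block on the left of a $2$ comes before the block on its right, while the block on the left of a $3$ comes after the block on its right. (Take the blocks from left to right, and add each to the end or the front of the list as required.) Let $D_1,\dots,D_{kb}$ be this list repeated $k$ times.

There are no rows $r_1<\dots<r_{kb}$ such that each $D_s$ is full in row $r_s$. Indeed, the $i$-th repetition of the list would then supply a vertex $u_{i,j}$ of $G$ in the $j$-th column of $Q$, for every $j$. If $i<i'$, then $u_{i,j}$ is above $u_{i',j'}$. Moreover, $u_{i,j}$ and $u_{i,j+1}$ are level if $\beta_j\in\{0,1\}$, and by the order of the list they are adjacent if $\beta_j\in\{2,3\}$. So $v_{i,j}\mapsto u_{i,j}$ would embed $H^\beta(k)$ in $G$.

Now put $r_0=0$, and for $s=1,2,\dots$ let $r_s$ be the first row after $r_{s-1}$ in which $D_s$ is full. By the previous paragraph, this search fails at some step $t\le kb$; put $r_t=\infty$. Divide the rows into $2t-1$ \emph{bands}: the single rows $r_1,\dots,r_{t-1}$, and the possibly empty intervals
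\[
I_s=\{i: r_{s-1}<i<r_s\}\qquad(1\le s\le t).
\]
In each row of $I_s$ choose a \emph{hole}, meaning a vertex of $D_s$ that is not in $G$, and put into $L$ the vertices of $G$ in that row to the left of the hole. In the rows $r_1,\dots,r_{t-1}$, put into $L$ the vertices of $G$ in or to the left of the first column of $Q$. Then $L$ has no vertex to the right of $Q$, and it contains every vertex of $G$ in or to the left of the first column of $Q$. In particular, only vertices of $L$ in $Q$ can have neighbours outside $L$.

We claim that the adjacency of $x\in L$ and $y\in V(G)\setminus L$ depends only on their columns and bands. This is clear unless they lie in consecutive columns and in the same interval $I_s$. In that case $x$ is strictly to the left of the last column of $D_s$, and $y$ is strictly to the right of the first, so both lie in $D_s$. They are not level, since otherwise a hole would lie between them. Hence they are adjacent exactly when the letter between their columns is $1$. This proves the claim, and gives $\mu_G(L)\le n(2t-1)+1\le2kn^2$.
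\end{proof}

\subsection{Words in \texorpdfstring{$\Gamma$}{Gamma} give minimal classes}

\begin{thm}\label{thm-minimal}
If $\alpha\in\Gamma$, then $\GGG^\alpha$ is minimal. This applies in particular to every almost periodic word with a non-zero letter.
\end{thm}

\begin{proof}
Such almost periodic words lie in $\Gamma$ by Observation~\ref{obs-gamma}. Let $\alpha\in\Gamma$. By Theorem~\ref{thm-unbounded}, $\GGG^\alpha$ has unbounded clique-width. A proper hereditary subclass omits $H^\beta(k)$ for some $k$ and some non-empty prefix $\beta$ of $\alpha$. It therefore suffices to bound the clique-width of a finite $H^\beta(k)$-free induced subgraph $G$ of $\PPP^\alpha$.

Put $c=2k(|\beta|+1)^2$, and choose $W$ such that every factor of $\alpha$ of weight $W$ contains $\beta$. Partition the columns into successive intervals, each spelling a word of weight $W$. Apply Lemma~\ref{lem-cut} to an occurrence of $\beta$ in the $t$-th interval, obtaining a set $L_t$ with $\mu_G(L_t)\le c$. With $L_0=\emptyset$, we have $L_0\subseteq L_1\subseteq\cdots$, and $L_t=V(G)$ for large $t$. Each set $U_t=L_t\setminus L_{t-1}$ lies within two successive intervals, which together spell a word of weight at most $2W+1$.

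List $U_1,U_2,\dots$ in turn, each in reading order. An initial segment has the form $X=L_{t-1}\cup A$, where $A$ is an initial segment of $U_t$. The vertices of $L_{t-1}$ have at most $c$ different neighbourhoods outside $X$. The vertices of $A$ have at most $c$ different neighbourhoods outside $L_t$, and at most $8W+6$ in $U_t\setminus A$ by Lemma~\ref{lem-upper}. Hence $\mu_G(X)\le c+c(8W+6)$, and Lemma~\ref{lem-cwd}(ii) gives $\cwd(G)\le c(8W+7)+1$.
\end{proof}

\subsection{Uncountably many minimal classes}

To tell the classes apart, we show that a tall graph $H^\beta(m)$ has a few rows that must be embedded column by column. Related statements appear in~\cite{bc} for binary words and in~\cite{abls} for the word $222\cdots$.

\begin{lemma}\label{lem-columns}
Let $\beta$ be a finite word of positive weight, and put $n=|\beta|+1$ and $m=4(4n)^n$. If $H^\beta(m)$ embeds in $\PPP^\delta$, then there is an embedding $v_{i,j}\mapsto u_{i,j}$ of $H^\beta(4)$ in $\PPP^\delta$ in which the column $f(j)$ of $u_{i,j}$ depends only on $j$. Every such embedding has the following properties.
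\begin{enumerate}[label=(\roman*)]
\item Columns $f(j)$ and $f(j+1)$ form a link. If $\beta_j\in\{2,3\}$, its letter is $2$ or $3$. If $\beta_j\in\{0,1\}$, its letter is $\beta_j$, and $u_{i,j}$ is level with $u_{i,j+1}$ for each $i$.
\item Call $j$ a \emph{fold} if $1<j<n$ and $f(j-1)=f(j+1)$. If $j$ is a fold, then $\beta_{j-1},\beta_j\in\{2,3\}$.
\end{enumerate}
In particular, if $\beta$ is a word over $\{0,1\}$, then $\beta$ or its reversal is a factor of $\delta$.
\end{lemma}

\begin{proof}
Any four rows of $H^\beta(m)$ induce a connected graph: in these rows a link with a non-zero letter is connected, and each vertex has a neighbour in each column next to its own. So $H^\beta(m)$ has diameter less than $4n$, and its image meets at most $4n$ columns. By the pigeonhole principle, some four rows are mapped to the same sequence of columns. They give the required embedding.

Columns $f(j)$ and $f(j+1)$ are joined by an edge, so they form a link. In a link with letter $0$, each vertex has at most one neighbour. With letter $1$, each vertex has at most one non-neighbour in the other column. With letter $2$ or $3$, the neighbourhoods of the vertices of each column are nested. These three properties pass to induced subgraphs, and a link on four rows has only the property belonging to its own letter. This identifies the letters in (i). The vertices $u_{i,j}$ and $u_{i,j+1}$ are adjacent if $\beta_j=0$ and non-adjacent if $\beta_j=1$, so in both cases they are level.

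At a fold $j$, two links are mapped into the same link. If its letter were $0$ or $1$, then (i) would give $u_{i,j-1}=u_{i,j+1}$, which is impossible. This proves (ii). Finally, if $\beta$ is binary then there are no folds, so $f$ is monotone and the last assertion follows from (i).
\end{proof}

\begin{thm}\label{thm-uncountable}
There are uncountably many minimal classes of the form $\GGG^\alpha$.
\end{thm}

\begin{proof}
As in~\cite{bc}, we use Sturmian words. For irrational $\theta\in(0,1)$, let $s(\theta)$ be the binary word whose $j$-th letter is $\lfloor(j+1)\theta\rfloor-\lfloor j\theta\rfloor$. Each factor of length $\ell$ has weight within $1$ of $\ell\theta$. A factor at position $j$ recurs at $j'$ whenever $j'\theta$ is close enough to $j\theta$ modulo $1$, and an irrational rotation visits every arc with bounded gaps. So $s(\theta)$ is almost periodic, and $\GGG^{s(\theta)}$ is minimal by Theorem~\ref{thm-minimal}.

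Suppose that $\GGG^{s(\theta)}=\GGG^{s(\eta)}$. By Lemma~\ref{lem-columns}, every sufficiently long factor of $s(\theta)$ occurs in $s(\eta)$, possibly reversed. Comparing weights gives $\ell|\theta-\eta|\le2$ for all large $\ell$, so $\theta=\eta$.
\end{proof}

\section{Words outside \texorpdfstring{$\Gamma$}{Gamma}}\label{sec-converse}

We begin with the reason that foldable words are exceptional: their first few columns can be folded over into unused rows of the next few.

\begin{lemma}\label{lem-fold}
For every infinite word $\alpha$ we have $\GGG^\alpha=\GGG^{\alpha^*}$.
\end{lemma}

\begin{proof}
We may assume that $\alpha=0^axy\,0^{a+1}\gamma$ with $\{x,y\}=\{2,3\}$. Let $c=a+2$ be the column between $x$ and $y$. Columns $c,c+1,\dots$ induce a copy of $\PPP^{\alpha^*}$, so it suffices to embed $\PPP^\alpha$ in them. Put $\varepsilon=1$ if $y=2$ and $\varepsilon=-1$ if $y=3$, and map
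\[
v_{i,j}\mapsto v_{2i,j}\quad(j\ge c),\qquad
v_{i,c-t}\mapsto v_{2i+\varepsilon,c+t}\quad(1\le t\le a+1).
\]
Columns $c+1,\dots,c+a+2$ spell $0^{a+1}$. Hence the paths formed by the rows of the first $a+1$ columns are sent to paths in distinct odd rows, whose only other neighbours in the image lie in column $c$. If $y=2$, then $v_{2i+1,c+1}$ is adjacent to $v_{2i',c}$ exactly when $i\ge i'$. If $y=3$, then $v_{2i-1,c+1}$ is adjacent to $v_{2i',c}$ exactly when $i\le i'$. In each case this is the rule that $x$ prescribes for $v_{i,c-1}$ and $v_{i',c}$.
\end{proof}

Thus $3202020\cdots$ gives a minimal class although it is not in $\Gamma$. Next we show that, apart from folding, a word can be recovered from its graphs up to reflection. Reversing a finite word and exchanging its $2$s and $3$s are commuting involutions. We call the images of a word under the resulting group of four symmetries its \emph{variants}.

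\begin{lemma}\label{lem-rigid}
Let $\alpha$ have infinite weight and not be foldable, and let $\pi$ be a prefix of $\alpha$. Then there is a graph $F\in\GGG^\alpha$ such that every word $\delta$ with $F\in\GGG^\delta$ contains a variant of $\pi$.
\end{lemma}

\begin{proof}
Choose a prefix $\beta$ of $\alpha$ that is longer than $\pi$ and ends in a non-zero letter. Let $n$ and $m$ be as in Lemma~\ref{lem-columns}, and put $F=H^\beta(m)$. Given $\delta$ with $F\in\GGG^\delta$, take $u_{i,j}$ and $f$ from that lemma. We may assume that $\beta$ contains a $2$ or a $3$, as the lemma settles the binary case.

\emph{The order of the rows.} Suppose that $\beta_j\in\{2,3\}$. Write $(g_i,h_i)$ for $(u_{i,j},u_{i,j+1})$ if $\beta_j=2$, and for $(u_{i,j+1},u_{i,j})$ if $\beta_j=3$. Then $h_i$ is adjacent to $g_i$ but not to $g_{i+1}$. These vertices lie in a link with letter $2$ or $3$, so their row numbers satisfy
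\[
g_1\le h_1<g_2\le h_2<g_3\le h_3<g_4\le h_4
\]
or all the reverse inequalities. Links with letter $0$ or $1$ preserve rows, so the direction is the same in every column. If necessary we turn the image upside down and exchange $2$ and $3$ in $\delta$, which does not affect the conclusion. We may thus assume that
\begin{equation}\label{eq-order}
u_{i,j}\text{ is above }u_{i',j'}\quad\text{whenever } i<i' \text{ and } |j-j'|\le1.
\end{equation}

\emph{There is no fold $j\le n-2$.} Suppose that there is one. Then $\beta_{j-1},\beta_j\in\{2,3\}$. By~\eqref{eq-order}, the vertex $u_{2,j}$ is adjacent to both or neither of $u_{1,j-1}$ and $u_{1,j+1}$, so $\beta_{j-1}\ne\beta_j$. Take the largest $a\ge0$ such that the columns of $H^\beta(4)$ from $p=j-1-a$ to $q=j+1+a$ exist and spell $0^a\beta_{j-1}\beta_j0^a$. The last letter $\beta_{n-1}$ is non-zero and $j<n-1$, so $q<n$. There is no fold next to a $0$, so $f(p)=f(q)$. Also, $u_{i,p}$ is level with $u_{i,j-1}$, and $u_{i,q}$ with $u_{i,j+1}$.

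By~\eqref{eq-order}, both $u_{1,p}$ and $u_{1,q}$ are above $u_{2,j}$, which is above $u_{3,q}$, which is above $u_{4,q+1}$. So $u_{4,q+1}$ is adjacent to both or neither of $u_{1,p}$ and $u_{1,q}$. It is adjacent to neither, because columns $p$ and $q+1$ of $H^\beta(4)$ are not consecutive. With the rows taken in the opposite order, the same argument shows that $u_{1,q+1}$ is not adjacent to $u_{4,q}$. These two non-adjacencies force $\beta_q=0$. If $p>1$, then symmetrically $\beta_{p-1}=0$, contrary to the choice of $a$. So $p=1$, and $\alpha$ begins with $0^a\beta_{j-1}\beta_j0^{a+1}$. This is impossible, since $\alpha$ is not foldable.

\emph{Reading off the word.} We now know that $f$ is monotone on $1,\dots,n-1$, and these columns include those that spell $\pi$. The letters $0$ and $1$ are preserved. A link with letter $2$ or $3$ has letter $2$ exactly when its left vertices are adjacent to the right vertices below them. Apply this to $u_{1,j}$ and $u_{2,j+1}$, using~\eqref{eq-order}. If $f$ increases, then $\delta$ contains $\pi$. If $f$ decreases, then $\delta$ contains the reversal of $\pi$ with $2$ and $3$ exchanged.
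\end{proof}

\begin{thm}\label{thm-converse}
For every infinite word $\alpha$, the class $\GGG^\alpha$ is minimal if and only if $\alpha^*\in\Gamma$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem-fold} we may replace $\alpha$ by $\alpha^*$, and so assume that $\alpha$ is not foldable. Theorem~\ref{thm-minimal} gives one direction. For the other, suppose that $\GGG^\alpha$ is minimal. Then $\alpha$ has infinite weight by Theorem~\ref{thm-unbounded}.

Let $\beta$ be a factor of $\alpha$. Choose a prefix $\pi$ containing every variant of $\beta$ that occurs in $\alpha$, and take $F$ from Lemma~\ref{lem-rigid}. By minimality, the $F$-free graphs in $\GGG^\alpha$ have clique-width at most some $k$. Let $\delta$ be any factor of $\alpha$ of weight greater than $4k$. By Lemma~\ref{lem-lower}, some graph in $\GGG^\delta\subseteq\GGG^\alpha$ has clique-width greater than $k$. Hence $F\in\GGG^\delta$, and $\delta$ contains a variant of $\pi$.

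Each of the four symmetries permutes the variants of $\beta$, so $\delta$ contains at least as many different variants of $\beta$ as $\pi$ does. As $\delta$ is a factor of $\alpha$, it must contain all those that occur in $\alpha$, including $\beta$ itself. Observation~\ref{obs-gamma} now gives $\alpha\in\Gamma$.
\end{proof}

\section{Concluding remarks}

\paragraph{The extent of the correction}
By Lemma~\ref{lem-fold} and Theorems~\ref{thm-minimal} and~\ref{thm-converse}, the minimal classes of the form $\GGG^\alpha$ are exactly the classes $\GGG^\gamma$ with $\gamma\in\Gamma$. So the list of minimal classes in~\cite{bc} is correct, and only the list of words that define them changes. No word over $\{0,1,2\}$ is foldable, so for the alphabet of~\cite{cfklz} the characterisation holds as originally stated.

\paragraph{Linear clique-width}
The construction in Lemma~\ref{lem-cwd}(ii) adds one vertex at a time, so all our upper bounds hold for linear clique-width. This parameter is at least the clique-width, and therefore Theorem~\ref{thm-main} holds for it too. That words in $\Gamma$ give minimal classes of unbounded linear clique-width was suggested in~\cite{bc} and proved in~\cite{framework}.

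\end{document}
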